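\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ub}{\mathscr U}
\newcommand{\uu}{\mathcal U}
\newcommand{\us}{\mathbf U}
\newcommand{\vs}{\mathbf V}
\newcommand{\ws}{\mathbf W}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\f}{\infty}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}

\begin{document}

\title[The variation principle for univoque bases]{Univoque bases of real numbers: an elementary proof of the variation principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix the digit set $\set{0,1,\ldots,M}$. Let $\ub(x)$ be the set of bases in which $x$ has exactly one expansion, and $\uu_q$ the set of numbers with exactly one expansion in base $q$. Kong, Li, L\"u, Wang and Xu proved that for $q\notin\overline{\ub(1)}$ the local Hausdorff dimension of $\ub(x)$ at $q$ equals that of $\uu_q$ at $x$. We give a short, self-contained proof, which needs no lexicographic conditions and no structure theory of $\ub(1)$. We also shorten the proofs of their results on the Devil's staircase and on the critical values of $\ub(x)$. Finally, we answer one of their questions by showing that the hypothesis on $q$ cannot be removed.
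\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a positive integer and let $q\in(1,M+1]$. A sequence $d=(d_i)\in\Sigma:=\set{0,1,\ldots,M}^\N$ is a \emph{$q$-expansion} of $x$ if
\[
x=\pi_q(d):=\sum_{i=1}^\f\frac{d_i}{q^i}.
\]
The greedy algorithm of R\'enyi \cite{R} supplies such an expansion for every $x\in[0,M/(q-1)]$. Write $\uu_q$ for the set of numbers having only one $q$-expansion, and $\us_q\subset\Sigma$ for the set of these expansions. Fixing the number instead of the base leads to the set of \emph{univoque bases} of $x>0$,
\[
\ub(x):=\set{q\in(1,M+1]:x\in\uu_q}.
\]
It is contained in $(1,q_x]$, where $q_x:=\min\set{M+1,1+M/x}$.

The classical case is $\ub:=\ub(1)$, studied by Erd\H os, Jo\'o and Komornik \cite{EJK}. This set contains $M+1$. Komornik and Loreti determined its least element $q_{KL}$ and proved that its closure is a Cantor set \cite{KL02,KL07}. L\"u, Tan and Wu \cite{LTW} considered $\ub(x)$ for $M=1$ and $x<1$. The general case was taken up by Kong, Li, L\"u, Wang and Xu \cite{KLLWX}. Our main purpose is to give a simpler proof of their `variation principle'. Put $B(y,\de):=(y-\de,y+\de)$.

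\begin{theorem}[{\cite[Theorem 1.1]{KLLWX}}]\label{th:main}
If $x>0$ and $q\in(1,q_x]\setminus\overline{\ub}$, then
\begin{equation}\label{eq:main}
\lim_{\de\to0}\dim_H\big(\ub(x)\cap B(q,\de)\big)=\lim_{\de\to0}\dim_H\big(\uu_q\cap B(x,\de)\big).
\end{equation}
\end{theorem}

The only earlier proof we know is that of \cite{KLLWX}. It treats the two sides of $q$ separately, using quasi-greedy expansions on one side and greedy expansions on the other. It relies on their one-sided continuity, on the lexicographic description of $\us_q$, and above all on the results of de Vries and Komornik \cite{DK} about the bifurcation set and the stability intervals of $q\mapsto\us_q$.

We keep from \cite{KLLWX} the idea of comparing both sets in \eqref{eq:main} with a common set of sequences, but we need none of these tools, and there is no case distinction. The structure theory is replaced by one observation: if deleting the first digit of a sequence lowers the base at which it becomes a unique expansion, then that base belongs to $\ub$ (Lemma \ref{lem:shift}). Apart from the existence of expansions, the proof assumes only the basic properties of Hausdorff dimension.

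The same approach shortens the proofs of the other two dimension theorems in \cite{KLLWX}. For distinct $c,d\in\Sigma$ let $n(c,d)$ be the first index at which they differ, and give $\Sigma$ the metric $\rho(c,d):=(M+1)^{-n(c,d)}$. All logarithms are to base $M+1$. Let $q_G\in(1,q_{KL})$ be the generalized golden ratio of \cite{B}. As in \cite{KLLWX}, these two theorems are derived from the following known facts about a fixed base, which play no part in the proof of Theorem \ref{th:main}.

\begin{proposition}[\cite{AK19,B,GS,KKL,KLD}]\label{prop:known}
Let $\psi(q):=\dim_H\us_q$ for $q\in(1,M+1]$.
\begin{itemize}
\item[(i)] The function $\psi$ is continuous, non-decreasing and almost everywhere locally constant. It is positive exactly on $(q_{KL},M+1]$. Moreover, $\psi(M+1)=1$, and $\psi(q)<\log q$ for $q<M+1$.
\item[(ii)] The set $\us_q$ equals $\set{0^\f,M^\f}$ for $q\le q_G$, and is countably infinite for $q_G<q<q_{KL}$.
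\end{itemize}
\end{proposition}

For $q\in\ub(x)$ let $\Phi_x(q)$ be the $q$-expansion of $x$, and put $\us(x):=\Phi_x(\ub(x))$. Let $x_G:=M/(q_G-1)$ and $x_{KL}:=M/(q_{KL}-1)$.

\begin{theorem}[{\cite[Theorem 1.3]{KLLWX}}]\label{th:devil}
We have $\dim_H\us(x)=\dim_H\us_{q_x}$ for all $x>0$. As a function of $x$, this dimension is continuous, non-increasing and almost everywhere locally constant. It is positive exactly when $x<x_{KL}$, and equals $1$ exactly when $x\le1$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{KLLWX}}]\label{th:critical}
For every $x>0$ the set $\ub(x)$ is Lebesgue null, and
\begin{itemize}
\item[(i)] $\dim_H\ub(x)=1$ for $x\le 1$;
\item[(ii)] $0<\dim_H\ub(x)<1$ for $1<x<x_{KL}$;
\item[(iii)] $\ub(x)$ is countably infinite for $x_{KL}\le x<x_G$;
\item[(iv)] $\ub(x)=\set{q_x}$ for $x\ge x_G$.
\end{itemize}
\end{theorem}

The results of \cite{KLLWX} on isolated points are not revisited here.

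Section \ref{sec:pre} contains two elementary lemmas, and Theorem \ref{th:main} is proved in Section \ref{sec:local}. Section \ref{sec:global} deals with Theorems \ref{th:devil} and \ref{th:critical}. In Section \ref{sec:final} we show that \eqref{eq:main} can fail for $q\in\ub$.

\section{Preliminaries}\label{sec:pre}

We denote by $\si$ the left shift on $\Sigma$, and by $\overline d:=(M-d_i)$ the reflection of $d$. A \emph{shift} of $d$ is any of the sequences $\si^nd$ with $n\ge0$. Words are concatenated by juxtaposition, and exponents denote repetition. For $1<p\le r\le M+1$ we have
\begin{equation}\label{eq:reflect}
\pi_p(d)+\pi_p(\overline d)=1+\kappa(p),\qquad\text{where }\kappa(p):=\frac{M+1-p}{p-1},
\end{equation}
and termwise comparison gives
\begin{equation}\label{eq:base}
\pi_r(d)\le\frac pr\,\pi_p(d),\qquad \pi_p(d)-\pi_r(d)\le\frac{M(r-p)}{(p-1)(r-1)}.
\end{equation}
We use that Hausdorff dimension is monotone and countably stable, and that $\dim_Hf(X)\le\lambda^{-1}\dim_HX$ when $f$ is H\"older continuous with exponent $\lambda>0$ (see \cite{F}).

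Associate with $d\in\Sigma$ the set of tails
\[
T(d):=\set{\si^nd:n\ge1,\ d_n<M}\cup\set{\si^n\overline d:n\ge1,\ d_n>0}.
\]
By definition,
\begin{equation}\label{eq:T}
T(\overline d)=T(d),\qquad T(\si d)\subset T(d)\subset T(\si d)\cup\set{\si d,\si\overline d}.
\end{equation}
The following criterion is classical (cf.\ \cite{EJK}).

\begin{lemma}\label{lem:unique}
Let $p\in(1,M+1]$. Then $d\in\us_p$ if and only if $\pi_p(c)<1$ for all $c\in T(d)$.
\end{lemma}

\begin{proof}
If another expansion of $\pi_p(d)$ first differs from $d$ at index $n$ and has the larger digit there, then $d_n<M$ and $\pi_p(\si^nd)\ge1$. Conversely, under these two conditions we obtain such an expansion by raising $d_n$ by one and continuing with an expansion of $\pi_p(\si^nd)-1$. The case of a smaller digit follows by reflection.
\end{proof}

Allowing equality, we define
\[
\vs_p:=\set{d\in\Sigma:\pi_p(c)\le1\text{ for all }c\in T(d)}.
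\]
This set is closed, since each index $n$ imposes a closed condition on $d$. By \eqref{eq:T}, both $\us_p$ and $\vs_p$ are preserved by $\si$ and by reflection. By \eqref{eq:base},
\begin{equation}\label{eq:nested}
\us_p\subset\vs_p\subset\us_r\qquad\text{for }1<p<r\le M+1.
\end{equation}
The next estimate is also known (cf.\ \cite{A}).

\begin{lemma}\label{lem:sep}
Let $p\in(1,M+1)$, let $c,d\in\vs_p$ be distinct, and put $n=n(c,d)$. Then
\[
\kappa(p)\,p^{-n}\le|\pi_p(d)-\pi_p(c)|\le\frac{Mp}{p-1}\,p^{-n}.
\]
Hence $\pi_p$ is injective on $\vs_p$, and $\dim_H\pi_p(E)=\dim_HE/\log p$ for all $E\subset\vs_p$.
\end{lemma}

\begin{proof}
The upper bound is a geometric series. For the lower bound suppose that $c_n<d_n$. Then $\si^nc\in T(c)$ and $\si^n\overline d\in T(d)$. So $\pi_p(\si^nc)\le1$, and $\pi_p(\si^nd)\ge\kappa(p)$ by \eqref{eq:reflect}. Therefore
\[
p^n\big(\pi_p(d)-\pi_p(c)\big)\ge1+\kappa(p)-1=\kappa(p)>0.
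\]
The dimension formula follows because $p^{-n}=\rho(c,d)^{\log p}$.
\end{proof}

\section{Local dimension of $\ub(x)$}\label{sec:local}

We first observe that Lemma \ref{lem:sep} also controls distances between bases. This recovers \cite[Propositions 3.1 and 3.3]{KLLWX} without further computation.

\begin{lemma}\label{lem:param}
Let $x>0$, $1<a<b<M+1$ and $A\subset\ub(x)\cap[a,b]$. Then
\[
\frac{\dim_H\Phi_x(A)}{\log b}\le\dim_HA\le\frac{\dim_H\Phi_x(A)}{\log a}.
\]
\end{lemma}

\begin{proof}
Take $p<r$ in $A$, and let $c=\Phi_x(p)$ and $d=\Phi_x(r)$. Since $\pi_p(c)=x=\pi_r(d)$,
\[
\pi_p(c)-\pi_r(c)=\pi_r(d)-\pi_r(c).
\]
By \eqref{eq:base} the left side lies between $x(r-p)/b$ and $M(r-p)/(a-1)^2$. Lemma \ref{lem:sep} applies to the right side, as $c,d\in\vs_r$. Thus, for some $C=C(M,x,a,b)$,
\[
C^{-1}\rho(c,d)^{\log b}\le r-p\le C\rho(c,d)^{\log a},
\]
and the lemma follows.
\end{proof}

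Now define the \emph{critical base} of $d\in\Sigma$ (cf.\ \cite{KLP}) by
\[
\tau(d):=\inf\set{p\in(1,M+1]:d\in\vs_p}.
\]
Since $\vs_{M+1}=\Sigma$, we have $1\le\tau(d)\le M+1$. For $p\in(1,M+1]$, \eqref{eq:nested} and the continuity of $p\mapsto\pi_p(c)$ show that $\set{d:\tau(d)\le p}=\vs_p$. As these sets are closed, $\tau$ is lower semicontinuous. Also, $\tau(\si d)\le\tau(d)$.

\begin{lemma}\label{lem:shift}
If $\tau(d)\notin\ub$, then $\tau(\si^nd)=\tau(d)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By induction it suffices to treat $n=1$. Suppose that $\tau(\si d)<t:=\tau(d)$. Then $\si d$ and $\si\overline d$ belong to $\us_t$, and they are the only possible members of $T(d)\setminus T(\si d)$. One of them satisfies $\pi_t(c)=1$, for otherwise $d$ would belong to $\vs_p$ for some $p<t$. So $1$ has a unique $t$-expansion, that is, $t\in\ub$.
\end{proof}

The conclusion of the next proposition is known from the work of de Vries and Komornik \cite{DK} and de Vries \cite{D}; see also \cite{DKL}. We deduce it directly from Lemma \ref{lem:shift}, by the standard device of splicing sequences at a common block.

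\begin{proposition}\label{prop:periodic}
Let $J\subset(1,M+1)$ be an open interval disjoint from $\ub$. Then every $d$ with $\tau(d)\in J$ is eventually periodic. In particular, $\us_b\setminus\us_a$ is countable for all $a<b$ in $J$.
\end{proposition}

\begin{proof}
Put $t=\tau(d)$. Fix $r\in J$ with $r>t$, and then $N\ge2$ such that
\begin{equation}\label{eq:N}
\frac tr+\sum_{i\ge N}\frac M{r^i}\le1.
\end{equation}
Choose a word $w$ of length $N$ that occurs infinitely often in $d$. Let $\Omega$ be the set of sequences that contain $w$ infinitely often and all of whose blocks of length $N$ occur in $d$. Then $d\in\Omega$. If $y\in\Omega$, each member of $T(y)$ shares its first $N-1$ digits with a member of $T(d)$. Since $\pi_r\le t/r$ on $T(d)$ by \eqref{eq:base}, it follows from \eqref{eq:N} that $\tau(y)\le r$.

\emph{Step 1: $\tau$ is constant on $\Omega$.} Let $y,z\in\Omega$ with $\tau(z)\in J$. Take a shift $y'$ of $y$ beginning with $w$, and prefixes $u_kw$ of $z$ with lengths tending to infinity. Every block of length $N$ in $u_ky'$ lies within $u_kw$ or within $y'$. Hence $u_ky'\in\Omega$, and $\tau(u_ky')\le r$. Moreover $u_ky'\to z$, so lower semicontinuity gives $\tau(u_ky')\in J$ for large $k$. By Lemma \ref{lem:shift},
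\[
\tau(z)\le\liminf_{k\to\f}\tau(u_ky')=\tau(y')\le\tau(y).
\]
With $z=d$ this gives $\tau(y)\in[t,r]\subset J$. We may then interchange $y$ and $d$, and obtain $\tau(y)=t$.

\emph{Step 2: periodic approximation.} Let $e$ be a shift of $d$ beginning with $w$. Take prefixes $v_kw$ of $e$, where the length of $v_k$ is at least $N$ and tends to infinity. Each $v_k$ begins with $w$, so $v_k^\f\in\Omega$. By Step 1, $\tau(v_k^\f)=t>1$. As $T(v_k^\f)$ is finite, it contains a sequence $s$ with $\pi_t(s)=1$. This $s$ is a shift of $v_k^\f$ or of its reflection, so it lies in $\vs_t$ and has the same least period as $v_k^\f$. But $\pi_t$ is injective on $\vs_t$, so $s$ does not depend on $k$. Thus the sequences $v_k^\f$ have a common period, and their limit $e$ is periodic.

Finally, every $d\in\us_b\setminus\us_a$ has $\tau(d)\in[a,b]$ by \eqref{eq:nested}. This gives the last assertion.
\end{proof}

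\begin{proof}[Proof of Theorem \ref{th:main}]
Since $M+1\in\ub$, the base $q$ lies in an open interval $J\subset(1,M+1)$ disjoint from $\ub$. Let $\de>0$ be so small that $a:=q-\de$ and $b:=q+\de$ belong to $J$. Put
\[
A:=\ub(x)\cap B(q,\de),\qquad E:=\set{d\in\us_a:\pi_b(d)<x<\pi_a(d)}.
\]
The intermediate value theorem and \eqref{eq:nested} give $E\subset\Phi_x(A)\subset E\cup(\us_b\setminus\us_a)$. So $\dim_H\Phi_x(A)=\dim_HE$ by Proposition \ref{prop:periodic}, and Lemmas \ref{lem:sep} and \ref{lem:param} yield
\begin{equation}\label{eq:compare}
\frac{\log q}{\log b}\dim_H\pi_q(E)\le\dim_HA\le\frac{\log q}{\log a}\dim_H\pi_q(E).
\end{equation}

It remains to locate $\pi_q(E)$, using \eqref{eq:base}. If $d\in E$, then $x$ and $\pi_q(d)$ both lie between $\pi_b(d)$ and $\pi_a(d)$, so $|\pi_q(d)-x|<\eta:=2M\de/(a-1)^2$. Conversely, if $d\in\us_a$ and $|\pi_q(d)-x|<x\de/q$, then
\[
\pi_b(d)\le\frac qb\,\pi_q(d)<x<\frac qa\,\pi_q(d)\le\pi_a(d),
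\]
so $d\in E$. As $\us_q\setminus\us_a$ is countable, we conclude that
\[
\dim_H\big(\uu_q\cap B(x,x\de/q)\big)\le\dim_H\pi_q(E)\le\dim_H\big(\uu_q\cap B(x,\eta)\big).
\]
Both limits in \eqref{eq:main} exist by monotonicity. Letting $\de\to0$ here and in \eqref{eq:compare} shows that they are equal.
\end{proof}

\section{Hausdorff dimension and critical values}\label{sec:global}

\subsection{Hausdorff dimension of $\us(x)$}
For $r\in(1,M+1)$ let
\[
\ws_r:=\set{d\in\Sigma:\pi_r(\si^jd)<1\text{ and }\pi_r(\si^j\overline d)<1\text{ for all }j\ge0}\subset\us_r.
\]
If $c$ begins with $M$ and $\pi_r(c)<1$, then $\pi_r(\si c)<r-M<1$. Together with Lemma \ref{lem:unique}, this shows that if $d\in\us_r$ and $d_n<M$, then $\pi_r(\si^jd)<1$ for all $j\ge n$. The same applies to $\overline d$. Hence every $d\in\us_r\setminus\set{0^\f,M^\f}$ has a shift in $\ws_r$. Since prefixing a word is a similarity of $\Sigma$, countable stability gives
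\begin{equation}\label{eq:W}
\dim_H\ws_r=\psi(r).
\end{equation}

The idea of attaching free tails to a prefix of an expansion of $x$ comes from \cite{LTW} and \cite[Section 4]{KLLWX}. Lemma \ref{lem:unique} allows a shorter verification.

\begin{lemma}\label{lem:prefix}
Let $x>0$ and $1<r<q_x$. There is a word $w$ such that $wd\in\us(x)$ for all $d\in\ws_r$. If $x\ge1$, one can take $w=M^n$ for any sufficiently large $n$.
\end{lemma}

\begin{proof}
Suppose first that $x\ge1$. Then $\pi_r(M^\f)>x=\pi_{q_x}(M^\f)$, so $\pi_r(M^n0^\f)>x$ for large $n$. For $d\in\ws_r$, the sequence $M^nd$ belongs to $\us_r$ by Lemma \ref{lem:unique}, and it is an expansion of $x$ in some base in $(r,q_x]$. By \eqref{eq:nested} it belongs to $\us(x)$.

Now let $x<1$. Write $Q=M+1$, and let $(x_i)$ be the $Q$-expansion of $x$ that does not end in $0^\f$. Put $\ep=1-r/Q$ and $K=2Q/(x(r-1))$. Choose $m$, and then $n>m$, such that
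\[
x_m>0,\quad \ep Q^m>K,\qquad x_n>0,\quad Q^{n-m}>K,\quad 2Q^{-n}<\ep x.
\]
Let $w=x_1\ldots x_{n-1}(x_n-1)$, and let $e=wd$ with $d\in\ws_r$. Then
\[
\frac rQ\,x<x-2Q^{-n}\le\pi_Q(e)<x.
\]
By \eqref{eq:base} we have $\pi_r(e)>x$, so $\pi_p(e)=x$ for some $p\in(r,Q)$. Again by \eqref{eq:base}, $x-2Q^{-n}\le px/Q$, whence $\kappa(p)\le KQ^{-n}$. In view of \eqref{eq:reflect} and Lemma \ref{lem:unique}, it suffices to check that
\[
\kappa(p)<\pi_p(\si^je)<1\qquad\text{for all }j\ge1.
\]
For $j\ge n$ this holds because $d\in\ws_r\subset\ws_p$. For $j<n$ the upper bound follows from
\[
\pi_p(\si^je)=p^j\Big(x-\sum_{i\le j}x_ip^{-i}\Big)<Q^j\Big(x-\sum_{i\le j}x_iQ^{-i}\Big)\le1.
\]
For the lower bound, note that $\pi_Q(d)=1-\pi_Q(\overline d)\ge\ep$. So $\pi_Q(\si^je)\ge\ep Q^{m-n}$ if $m\le j<n$, while $x_m>0$ gives $\pi_Q(\si^je)\ge Q^{-m}$ if $j<m$. In both cases $\pi_p(\si^je)\ge\pi_Q(\si^je)>KQ^{-n}\ge\kappa(p)$.
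\end{proof}

\begin{proof}[Proof of Theorem \ref{th:devil}]
By \eqref{eq:nested} we have $\us(x)\subset\us_{q_x}$. With Lemma \ref{lem:prefix} and \eqref{eq:W} this gives
\[
\psi(r)\le\dim_H\us(x)\le\psi(q_x)\qquad\text{for }1<r<q_x.
\]
The formula follows from the continuity of $\psi$. The remaining assertions follow from Proposition \ref{prop:known}(i), because $x\mapsto q_x$ equals $M+1$ on $(0,1]$ and is a decreasing diffeomorphism from $(1,\f)$ onto $(1,M+1)$.
\end{proof}

\subsection{Critical values of $\ub(x)$}
We return from sequences to bases by means of Lemma \ref{lem:param}.

\begin{proof}[Proof of Theorem \ref{th:critical}]
For $1<a<b<M+1$, Lemma \ref{lem:param} gives $\dim_H(\ub(x)\cap[a,b])\le\psi(b)/\log a$. By Proposition \ref{prop:known}(i), each point of $(1,M+1)$ therefore has a neighbourhood in which $\ub(x)$ has dimension less than $1$. So $\ub(x)$ is null. If $1<x<x_{KL}$, then Proposition \ref{prop:known}(ii) shows that $\ub(x)\subset[q_G,q_x]$. Finitely many of these neighbourhoods cover this interval, so $\dim_H\ub(x)<1$.

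Next, exhaust $(1,M+1)$ by intervals $[a,b]$. As $\log b<1$, Lemma \ref{lem:param} gives $\dim_H\ub(x)\ge\dim_H\us(x)$. Now (i) and (ii) follow from Theorem \ref{th:devil}.

In (iii) we have $q_G<q_x\le q_{KL}$. For each $r\in(q_G,q_x)$, the map $\Phi_x$ embeds $\ub(x)\cap(1,r]$ in the countable set $\us_r$, so $\ub(x)$ is countable. Since $\us_r$ is infinite, there is some $d\in\ws_r$, and $d\ne M^\f$. The sequences $M^nd$ are then distinct, and they lie in $\us(x)$ for large $n$ by Lemma \ref{lem:prefix}. So $\ub(x)$ is infinite. In (iv) we have $q_x\le q_G$, and hence $\us(x)=\set{M^\f}$.
\end{proof}

\section{Final remarks and questions}\label{sec:final}

Question 1 of \cite{KLLWX} asks whether \eqref{eq:main} extends to all $q\in\overline{\ub}$. It does not. The example below was suggested by the way digits are forced at the right endpoint of an entropy plateau (see \cite{ABK,AK21}).

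\begin{proposition}
Let $M=4$, $q=(5+\sqrt{13})/2$ and $x=4/(q^2-1)$. Then $q\in\ub\cap(1,q_x)$, and
\[
\lim_{\de\to0}\dim_H\big(\uu_q\cap B(x,\de)\big)\le\frac{\log2}{\log q}<\frac{\log3}{\log q}\le\lim_{\de\to0}\dim_H\big(\ub(x)\cap B(q,\de)\big).
\]
\end{proposition}

\begin{proof}
We have $4<q<5=q_x$, $\pi_q(4\,1^\f)=1$ and $x=\pi_q((04)^\f)$. Since $q>4$, both $\pi_q(3\,4^\f)$ and $\pi_q(4\,0\,4^\f)$ are less than $\pi_q(4\,1^\f)$. Hence
\begin{equation}\label{eq:safe}
\pi_q(c)<1\quad\text{if $c_1\le3$ or $c_1c_2=4\,0$.}
\end{equation}
In particular, $4\,1^\f$ and $(04)^\f$ belong to $\us_q$, and $q\in\ub$.

By Lemma \ref{lem:sep}, the expansion of any point of $\uu_q$ close enough to $x$ begins with $04$. In such an expansion, a digit $4$ preceded by a smaller digit starts a tail of value less than $\pi_q(4\,1^\f)$. As $2/q>\pi_q(1^\f)$, this $4$ is followed by $1^j0$ for some $j\ge0$. By reflection, that $0$ is followed by $3^k4$ for some $k\ge0$, and so on. Thus $1$ and $4$ are always followed by $0$ or $1$, while $0$ and $3$ are always followed by $3$ or $4$. These expansions have at most $2^n$ prefixes of length $n$, and Lemma \ref{lem:sep} gives the first inequality.

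For the last inequality fix $b\in(q,5)$. The sequences $z_n:=(04)^n1^\f$ satisfy $\pi_q(z_n)>x$ and converge to $(04)^\f$. So we can fix $n\ge1$, and then $r\in(q,b)$, with $\pi_b(z_n)<x<\pi_r(z_n)$. Also $\pi_r(4\,1^\f)<1$. Hence there is a $j$ such that, for every $d\in\set{1,2,3}^\N$, the sequence $e=(04)^n1^jd$ satisfies
\[
\pi_b(e)<x<\pi_r(e)\qquad\text{and}\qquad\pi_r(4\,1^jd)<1.
\]
All members of $T(e)$ other than $4\,1^jd$ are covered by \eqref{eq:safe}. So $e\in\us_r$, and therefore $e\in\Phi_x(\ub(x)\cap(q,b))$. These sequences $e$ form a set of dimension $\log3$. By Lemma \ref{lem:param}, $\dim_H(\ub(x)\cap(q,b))\ge\log3/\log b$. Now let $b\searrow q$.
\end{proof}

This leaves the following problem.

\medskip
\noindent\textbf{Question.} For which $q\in\overline{\ub}$ does \eqref{eq:main} hold for every $x\in(0,M/(q-1)]$?

\end{document}
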